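\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Linear variance of the number of levels at the spin quantum Hall transition.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that at the spin quantum Hall transition the variance of the number of levels is bounded above and below by constant multiples of their mean number. The constants do not depend on the sample size or on the width of the energy window, and are uniform in the critical region. For a Lorentzian window the bounds hold at every width, and the fluctuations are asymptotically Gaussian. For a sharp window they hold after averaging over the width. For class C networks in any dimension we also bound the level compressibility from below by an explicit function of the density of states exponent.
\end{abstract}
\maketitle

Since the work of Wigner and Dyson \cite{dys}, the stiffness of a spectrum has been measured by the variance $\langle\delta N^2\rangle$ of the number $N$ of levels in an energy window. It is of order $\ln\langle N\rangle$ for random matrices and equals $\langle N\rangle$ for uncorrelated levels. For the Anderson transition, Altshuler et al.\ \cite{azks} proposed
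\begin{equation}
\langle\delta N^2\rangle\simeq\kappa\langle N\rangle ,\qquad 0<\kappa<1,
\label{lin}
\end{equation}
whereas a diagrammatic calculation \cite{klaa} gave a smaller power of $\langle N\rangle$. Aronov and Mirlin \cite{am} traced the disagreement to a high-frequency term in the sum rule for the two-level correlator. They recovered Eq.~(\ref{lin}), with $\kappa$ of the order of the inverse critical conductance. Their estimates rest on perturbation theory and on scaling assumptions.

Later work has mostly concerned the value of $\kappa$. The formula $\kappa=(d-D_2)/2d$ of Chalker, Kravtsov and Lerner \cite{ckl}, where $D_q$ are the multifractal dimensions, turned out to be limited to weak multifractality \cite{me}. Bogomolny and Giraud \cite{bg} conjectured $\kappa=1-D_1/d$, which has numerical support \cite{jir}. The linear law is also seen in simulations of the quantum Hall network \cite{km}, and there are rigorous variance formulas for band matrices in the diffusive regime \cite{ek}. We know of no proof of linear growth at a localization transition of a short-range model in two or more dimensions.

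Here we give such a proof for the spin quantum Hall transition. There is no small parameter and no scaling hypothesis. The starting point is the relation between this transition and percolation, found by Gruzberg, Ludwig and Read \cite{glr} and developed in Refs.~\cite{bcc,mem,kgm}. It gives a few averages of Green functions at a common energy, but not the two-level correlator. We show that these averages are enough to bound the shift of the levels when the disorder is changed in one part of the sample, and this controls the variance.

The model is the class C network \cite{khac,bcc}. Take a finite directed graph with $V$ links and no self-loops, in which every node has two incoming and two outgoing links. Each link carries a spinor. The evolution operator is $U=\bigoplus_v W_v$, where
\begin{equation}
W_v=\begin{pmatrix}u_1&0\\0&u_2\end{pmatrix}
\begin{pmatrix}\cos\theta_v&\sin\theta_v\\-\sin\theta_v&\cos\theta_v\end{pmatrix}
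\begin{pmatrix}u_3&0\\0&u_4\end{pmatrix}
\label{node}
\end{equation}
maps the links entering the node $v$ to those leaving it. All matrices $u$ are independent and Haar distributed on $SU(2)$, and $\langle\ldots\rangle$ is the average over them. The eigenvalues of $U$ are $e^{\pm i\epsilon_n}$, with $0\le\epsilon_n\le\pi$ and $n=1,\ldots,V$. We count them with a sharp and with a Lorentzian window:
\begin{equation}
N(E)=\#\{n:\epsilon_n<E\},\qquad
{\cal N}(E)=\sum_n\varphi_E(\epsilon_n),\qquad
\varphi_E(\epsilon)=\left[1+\frac{\sin^2(\epsilon/2)}{\sinh^2(E/2)}\right]^{-1}.
\end{equation}

In the square network the nodes form an $L\times L$ torus, $L$ even. Horizontal links point into the even nodes and vertical links into the odd ones. The probability of a right turn is $p=\cos^2\theta$ at every node. The transition is at $p=1/2$, $\epsilon=0$. Let $\xi$ be the correlation length of bond percolation with parameter $p$, so that $\xi=\infty$ at $p=1/2$. Let $L_E$ be the size of a critical percolation hull of length $1/E$; it is defined precisely above Eq.~(\ref{LE}). Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

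The main result is the following. \emph{There is an absolute constant $C_0$ such that, whenever $0<E\le1$ and $C_0L_E\le\min(L,\xi)$,}
\begin{align}
\frac1E\int_0^E\langle\delta N^2(\epsilon)\rangle\,d\epsilon&\asymp\langle N(E)\rangle\asymp(L/L_E)^2,\label{main1}\\
\langle\delta{\cal N}^2(E)\rangle&\asymp\langle{\cal N}(E)\rangle\asymp(L/L_E)^2.\label{main2}
\end{align}
\emph{Moreover, $\delta{\cal N}/\langle\delta{\cal N}^2\rangle^{1/2}$ tends in law to a standard Gaussian as $L/L_E\to\infty$. At $p=1/2$ the condition on $L_E$ holds as soon as $\langle N(E)\rangle$ exceeds an absolute constant.}

We first derive some exact relations, valid on any graph. Let $R={\rm diag}(r_i)$, with $0\le r_i<1$, describe absorption on the links $i$. Put
\[
\tau_i=1-r_i^2,\qquad T={\rm diag}(\tau_i^{1/2}),\qquad G=(U-R)^{-1}.
\]
Unitarity of $U$ gives $G^\dagger T^2G=1+G^\dagger R+RG$. It follows that $TGT-R$ is unitary, and so
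\begin{equation}
\|TGT\|\le2 .\label{unit}
\end{equation}
In the classical problem each $\theta_v$ is replaced independently by $0$ or $\pi/2$, with probabilities $\cos^2\theta_v$ and $\sin^2\theta_v$. The network then splits into closed loops. We write ${\bf P}$, ${\bf E}$ and ${\bf Var}$ for classical probabilities, means and variances.

Let $F$ be any minor of $U-R'$, with $R'$ a fixed matrix, divided by $\det(U-R)$. Then
\begin{equation}
\langle F\rangle={\bf E}\,\langle F\rangle_{\rm loops}.\label{map}
\end{equation}
This is a form of the mapping of Refs.~\cite{glr,bcc}, and we include a short proof. It suffices to show that the average of $F$ over the four matrices in Eq.~(\ref{node}) is an affine function of $\cos^2\theta_v$.

As a function of $W_v\in USp(4)$, the denominator $\det(U-R)=\det(1-RU)$ is proportional to $\det(1-MW_v)$ for some $4\times4$ matrix $M$. It does not vanish when $W_v$ is replaced by $sW_v$ with $|s|<1/\|R\|$. Hence the series $\det(1-MW_v)^{-1}=\sum_m{\rm tr}\,{\rm Sym}^m(MW_v)$ converges uniformly. The numerator is a linear combination of minors of $W_v$. Thus $F$ is a sum of matrix elements of the representations ${\rm Sym}^m\mathbb C^4\otimes\Lambda^t\mathbb C^4$.

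Every highest weight in such a product is $(m,0)$ plus a weight of $\Lambda^t\mathbb C^4$, so its second entry is at most $1$. The average over the $u$'s keeps only representations with a vector fixed by $SU(2)\times SU(2)$. These are the spherical harmonics on $S^4=USp(4)/[SU(2)\times SU(2)]$, whose highest weights are $(k,k)$. Only $k=0$ and $k=1$ can occur. Their zonal functions are $1$ and $\cos2\theta_v$, which proves Eq.~(\ref{map}).

We use Eq.~(\ref{map}) in two ways. First let
\[
D(E)=e^{EV}\det(U-e^{-E})=\prod_n2(\cosh E-\cos\epsilon_n),\qquad
X=\partial_E\ln D=\coth(E/2)\,{\cal N}(E).
\]
For one loop of length $m$ we have $D=2\cosh Em-{\rm tr}\,u$, with $u$ Haar distributed. Character orthogonality gives $\langle\det(1-\rho u)^{-1}\rangle=1$ for $|\rho|<1$. If $m_\ell$ denotes the length of the loop $\ell$, we therefore get
\[
\left\langle\frac{D(E')}{D(E)}\right\rangle={\bf E}\prod_\ell\left[1+2e^{-Em_\ell}(\cosh E'm_\ell-\cosh Em_\ell)\right].
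\]
Apply $\partial_{E'}$ and $-\partial_E\partial_{E'}$ at $E'=E$, and put $q_\ell=e^{-2Em_\ell}$:
\begin{align}
\langle X\rangle&={\bf E}\sum_\ell m_\ell(1-q_\ell),\label{X1}\\
\langle\delta X^2\rangle&={\bf Var}\sum_\ell m_\ell(1-q_\ell)+{\bf E}\sum_\ell m_\ell^2q_\ell(1-q_\ell).\label{X2}
\end{align}
Equation (\ref{X2}) can also be obtained by summing Eq.~(41) of Mirlin, Evers and Mildenberger \cite{mem} over the links. Equation (\ref{X1}) is equivalent to the density of states formula of Ref.~\cite{bcc},
\begin{equation}
\langle N(E)\rangle=\frac1\pi\,{\bf E}\sum_\ell\left(Em_\ell-\tfrac12\sin2Em_\ell\right).\label{dos}
\end{equation}

Secondly, let $I$ and $J$ be sets of $k$ links, and let $G_{IJ}$ be the corresponding $2k\times2k$ submatrix of $G$. By Jacobi's formula, $\det G_{IJ}$ is the minor of $U-R$ with the rows $J$ and the columns $I$ deleted, divided by $\det(U-R)$. So Eq.~(\ref{map}) applies. Loops that avoid $I\cup J$ cancel from the ratio. On any other loop $U-R$ is cyclic and block bidiagonal. Its minor vanishes unless the loop contains non-overlapping arcs leading from each of its links in $I$ to a different link in $J$. In that case the minor is the product of $r_g^2$ over the interior links $g$ of these arcs, and the inverse denominator averages to $1$.

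Now mark each link $i$ independently with probability $\tau_i$. Let $j^*$ be the first marked link met on following the loop backwards from $j$, with $j$ itself examined last. The computation just made says that
\begin{equation}
\Big(\prod_{i\in I}\tau_i\Big)\langle\det G_{IJ}\rangle={\bf P}\big(\{j^*:j\in J\}=I\big).\label{minor}
\end{equation}
Every $2\times2$ block of $G$ is a real multiple of an $SU(2)$ matrix. With $\|\cdot\|_2$ the Hilbert--Schmidt norm, the case $k=1$ is thus the conductance formula of Ref.~\cite{bcc},
\begin{equation}
\tau_i\langle\|G_{ij}\|_2^2\rangle=2\,{\bf P}(j^*=i).\label{cond}
\end{equation}

Two general inequalities will also be needed. The total number of levels is fixed, so $\delta{\cal N}(E)=\int_0^\pi\delta N(\epsilon)|\varphi_E'(\epsilon)|d\epsilon$. The Schwarz inequality then gives
\begin{equation}
\langle\delta{\cal N}^2(E)\rangle\le\int_0^\pi\langle\delta N^2(\epsilon)\rangle\,|\varphi'_E(\epsilon)|\,d\epsilon .\label{schwarz}
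\end{equation}
Next, divide the nodes into groups $B$, and let $F^B$ be the value of a quantity $F$ after the disorder in $B$ is resampled. The Efron--Stein inequality \cite{es} states that
\begin{equation}
\langle\delta F^2\rangle\le\tfrac12\sum_B\langle(F-F^B)^2\rangle .\label{ES}
\end{equation}
Resampling one node changes $U+U^\dagger$ by a matrix of rank at most $8$. Hence $\langle\delta N^2(\epsilon)\rangle\le CV$ for all $\epsilon$.

We now apply these relations, first to an arbitrary network and then to the square one.

\medskip
1. Arbitrary network. \emph{Consider a sequence of networks for which $\bar n(E)=\lim\langle N(E)\rangle/V$ exists. Suppose that $\bar n(E)=E^{1+\alpha+o(1)}$ as $E\to0$, with $0<\alpha<1$. Then}
\begin{equation}
\kappa\equiv\limsup_{E\to0}\,\limsup_{V\to\infty}\frac{\langle\delta N^2(E)\rangle}{\langle N(E)\rangle}\ \ge\ \frac\alpha4\left(1-2^{\alpha-1}\right).\label{kappa}
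\end{equation}

To prove this, let
\[
\mu(E)=\lim\frac{\langle X\rangle}{V}=\coth(E/2)\int\varphi_E\,d\bar n=E^{\alpha+o(1)}.
\]
The derivatives in $E$ converge too, and $\mu'\ge0$ by Eq.~(\ref{X1}). The last term of Eq.~(\ref{X2}), divided by $V$, tends to $\frac12[\mu'(E)-\mu'(2E)]$. In Eq.~(\ref{schwarz}), energies above any fixed $\epsilon_0$ contribute $O(E^2V)$, which is negligible against $\langle{\cal N}\rangle$. Lower energies are controlled by the definition of $\kappa$. So for any $\kappa'>\kappa$ there is $E_0$ such that
\[
E\,[\mu'(E)-\mu'(2E)]\le4\kappa'\mu(E),\qquad E<E_0 .
\]
Take $\alpha<s<1$, multiply by $E^{-s-1}$ and integrate from $a$ to $E_0$. With $H(a)=\int_a^{E_0}E^{-s-1}\mu\,dE$, rescaling the second term and integrating by parts gives
\[
(1-2^{s-1})\,[sH(a)+aH'(a)]\le4\kappa'H(a)+O(1).
\]
Since $H(a)=a^{\alpha-s+o(1)}\to\infty$, we have $\limsup_{a\to0}aH'/H\ge\alpha-s$. Thus $4\kappa'\ge\alpha(1-2^{s-1})$, and letting $s\to\alpha$ gives Eq.~(\ref{kappa}).

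The exponent $\alpha=1/7$ of Ref.~\cite{glr} gives $\kappa\ge(1-2^{-6/7})/28\approx0.016$. The bound applies equally to the three-dimensional metal--insulator transition of Ref.~\cite{osc}, provided its exponent lies in $(0,1)$. No value of any exponent is assumed in what follows.

\medskip
2. Square network: the loops. The anticlockwise and clockwise plaquettes are the sites of two mutually dual square lattices. A right turn at a node is an open bond, and a left turn is an open dual bond. Each link separates a site from a dual site, and loops cross neither open nor dual paths. Distances are taken in the maximum norm, and annuli are square.

Let $w(a,b)$ be the probability at $p=1/2$ that an annulus with radii $a<b$ is crossed by both an open and a dual path. Put $w(b)=w(1,b)$, with $w(b)=1$ for $b\le1$, and $n(b)=b^2w(b)$. We use three standard theorems of percolation theory \cite{kes,gps}, valid for lengths below $\xi$.

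(i) The same crossing probability at parameter $p$ is $\asymp w(a,b)\asymp w(b)/w(a)$.

(ii) It changes only by a constant factor if the two paths must continue along prescribed disjoint corridors of width $\asymp b$ and join an open and a dual circuit there. This follows from arm separation, the box-crossing property and the generalized FKG inequality.

(iii) The probability of four alternating crossings is at least $c(a/b)^{2-2\delta}$ for some $\delta>0$, and at most $w(a,b)^2$ by Reimer's inequality. Hence
\begin{equation}
c\,(b/a)^{1+\delta}\le n(b)/n(a)\le(b/a)^2,\qquad 1\le a\le b.\label{n}
\end{equation}

Fix a large integer $l_0$. For $0<E\le1$, define $L_E$ as the least integer $l\ge l_0$ with $n(l)\ge1/E$. Then
\begin{equation}
n(L_E)\asymp1/E,\qquad c\lambda^{1/2}\le L_E/L_{\lambda E}\le C\lambda^{1/(1+\delta)}\quad(1\le\lambda\le1/E).\label{LE}
\end{equation}
In A--C below, the lengths $a$ and $l$ are at most $\min(L,\xi)/100$, and $l\ge l_0$.

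A. Length of large loops. Let $Q(a)$ be the number of links in a square of side $20a$ that lie on loops of diameter at least $a$. For each fixed $k$,
\begin{equation}
{\bf E}\,Q(a)^k\le C_k\,n(a)^k .\label{mom}
\end{equation}
The argument is the usual one for cluster volumes \cite{ngu}. Given $k$ links, let $d_1\le\dots\le d_{k-1}$ be the edge lengths of their minimal spanning tree, truncated to $[1,a]$. Put $d_0=1$ and $d_k=a$. The $t$ shortest edges divide the links into $k-t$ groups. If $d_{t+1}>8kd_t$, these groups have diameters at most $kd_t$ and mutual distances at least $d_{t+1}$. In that case surround each group by an annulus with radii $2kd_t$ and $d_{t+1}/4$.

All these annuli are disjoint. If the $k$ links are counted by $Q(a)$, each annulus is crossed by a loop. By (i), this has probability at most
\[
C_k\prod_{t=0}^{k-1}\left[\frac{w(d_{t+1})}{w(d_t)}\right]^{k-t}=C_k\,w(a)\prod_{t=1}^{k-1}w(d_t).
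\]
Sum over the labelled trees and over the positions of the links, removing one leaf at a time. By Eq.~(\ref{n}) each position gives a factor $Cn(a)$, and Eq.~(\ref{mom}) follows.

B. A long loop around a node. Fix a node $z$, and consider the links $g$ in the square of side $l$ centred at $z+(9l/2,0)$. Call $g$ good if the following two conditions hold. First, $z$ is surrounded by an open circuit in the annulus $(l,2l)$ and by a dual circuit in the annulus $(7l,8l)$. Second, within the sector $|x_2-z_2|<x_1-z_1<9l$, an open path joins the site beside $g$ to the inside of radius $l$, and a dual path joins the dual site beside $g$ to the outside of radius $8l$. By (ii), each $g$ is good with probability at least $cw(l)$.

The loop $\lambda$ through a good link $g$ stays between the two circuits. Join the two paths across $g$, and prolong them to a curve $\Gamma$ that runs from $z$ to infinity, to the right of $z$. The loop $\lambda$ crosses $\Gamma$ only at $g$, so it surrounds $z$. It must then cross the corresponding curve of every other good link. Thus all good links lie on $\lambda$.

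The length of $\lambda$ is at most $Q(l)$. By Eq.~(\ref{mom}) and the Paley--Zygmund inequality,
\begin{equation}
{\bf P}\big(\text{there are at least }cn(l)\text{ good links}\big)\ge c .\label{good}
\end{equation}
By Markov's inequality we may require in addition that $Q(l)\le Cn(l)$. Summing over disjoint squares gives
\begin{equation}
{\bf E}\,\#\{\ell:\ cn(l)\le m_\ell\le Cn(l)\}\ge c\,(L/l)^2 .\label{count}
\end{equation}

C. Escape without a mark. Suppose that every link within distance $b\le L/2$ of a link $j$ is marked with probability at least $\tau$, and put $l=L_\tau$. Follow the loop from $j$ in either direction. Then
\begin{equation}
{\bf P}(\text{it reaches distance }b\text{ before meeting a mark})\le C\,w(\min(b,l))\,e^{-cb/l}.\label{esc}
\end{equation}

For $b\le30l$ this follows from (i). For larger $b$, reveal the nodes and marks as the trajectory meets them. It reaches distance $10l$ with probability at most $Cw(l)$. Suppose it has just arrived, without a mark, at its first node $z$ at distance $10tl$, where $10(t+1)l<b$. We show that, with conditional probability at least $c$, it does not reach distance $10(t+1)l$ without a mark. Iteration in $t$ then proves Eq.~(\ref{esc}).

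Let $\gamma$ be the trajectory so far. We may assume that $z$ is on the right side of the square, so that nothing to the right of $z$ has been revealed. Form an auxiliary configuration by resampling the nodes already traversed. Given the past, it has the original product law. By Eq.~(\ref{good}) and $\tau n(l)\ge1$, with probability at least $c$ it has a good link $g$ that is marked. Let $\lambda$ and $\Gamma$ be the loop and the curve of $g$.

The path $\gamma$ starts outside $\lambda$ and ends inside it, so the two share a node. Let $\sigma$ be the maximal arc of $\lambda$ that contains $g$ and passes through no traversed node. It is also an arc of a loop of the true configuration. At each end of $\sigma$ lies a node at which one true strand continues $\sigma$ and the other belongs to $\gamma$. Connect these two strands by a short segment across the node; no strand crosses it.

The arc $\sigma$, the two segments and the piece of $\gamma$ between them form a closed curve. This curve crosses $\Gamma$ exactly once, so it surrounds the tip of $\gamma$. It lies within distance $10(t+1)l$ of the start. The continued trajectory cannot cross the segments, and it can meet $\gamma$ only by closing up. To get out it must therefore join $\sigma$. It then runs through the whole of $\sigma$, including the marked link $g$. This proves the claim.

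\medskip
3. Square network: the levels. Let $0<E\le1$, and put
\[
r=e^{-E},\qquad \tau=1-r^2\asymp E,\qquad l=L_\tau\asymp L_E,\qquad \nu(E)=(L/L_E)^2.
\]
Assume $100\,l\le\min(L,\xi)$. The matrix $K=(1-r)(U-r)^{-1}$ is a normal contraction. The eigenvalues of $K^\dagger K$ are the numbers $\varphi_E(\epsilon_n)$, each taken twice.

Tile the torus by blocks with sides between $l$ and $2l$; their number is $\asymp\nu(E)$. Let $1_x$ project on the links that leave the nodes of block $x$. Let $d(x,y)$ be the distance between two blocks in units of $l$. Then
\[
{\cal N}=\sum_xY_x,\qquad Y_x=\tfrac12\|1_xK\|_2^2=\tfrac12\|K1_x\|_2^2 .
\]

A. Number of states in a block. We claim that
\begin{equation}
\langle Y_x^3\rangle\le C,\qquad \langle\|1_xK1_y\|_2^2\rangle\le Ce^{-cd(x,y)}.\label{block}
\end{equation}
The squared singular values of $K1_x$ come in equal pairs. Let $S_k$ be their $k$th elementary symmetric polynomial, with each pair counted once. Then
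\[
S_k=\sum_{|I|=k}\ \sum_{J\subset x,\ |J|=k}\det K_{IJ}.
\]
Indeed, the right side is the diagonal matrix element of $\Lambda^{2k}(K1_x)$ in the vector $\Omega^k/k!$, where $\Omega=\sum_i|i\!\uparrow\rangle\wedge|i\!\downarrow\rangle$. Quaternionic unitary matrices preserve $\Omega$, so the quaternionic singular value decomposition reduces the identity to the diagonal case.

Now use Eq.~(\ref{minor}) and $1-r\le\tau$. A loop of length $m$ carries $t$ or more marks with probability at most $\min(1,\tau m)^t$. If $m(j)$ is the length of the loop through $j$, this gives
\[
\langle S_k\rangle\le\frac{{\bf E}Z^k}{k!},\qquad Z=\tau\sum_{j\in x}\min\big(1,\tau m(j)\big).
\]
Loops of diameter at least $l$ contribute at most $\tau Q(l)$ to $Z$. For each dyadic $a<l$, cover $x$ by $C(l/a)^2$ squares of side $a$. In each square, loops with diameter in $[a,2a)$ contribute at most $\tau^2Q(a)^2$. Equations (\ref{n}) and (\ref{mom}) then give
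\[
({\bf E}Z^3)^{1/3}\le C\tau n(l)+C\tau^2\sum_a(l/a)^2n(a)^2\le C+C\sum_a(a/l)^{2\delta}\le C.
\]
The singular values are at most $1$, so $6S_3\ge(Y_x-2)^3$. The first bound in Eq.~(\ref{block}) follows. It implies the second when $d(x,y)<4$. For larger $d$, Eqs.~(\ref{cond}) and (\ref{esc}) give the bound $C\tau l^2w(l)e^{-cd}\le Ce^{-cd}$.

B. Changing the disorder in one block. We next show that
\begin{equation}
\langle\|1_x(K-K^B)\|_2^2\rangle\le Ce^{-cd(x,B)}.\label{loc}
\end{equation}
For $d=d(x,B)<4$ this follows from Eq.~(\ref{block}), so let $d\ge4$. The mapping does not give the average of a product of $K$ and $K^B$. We compare both with a network in which $B$ is completely absorbing. The absorption is raised in nested layers, so that each step is screened by the one before.

Let $B_k$ be the set of links within distance $1+2^{-k}l$ of $B$. Put $h_k=\min(1,16^k\tau)$ and $b_k=L_{h_k}$. Start from $R_0=r$, and obtain $R_k$ from $R_{k-1}$ by setting $\tau_i=h_k$ on $B_k$. Let $G_k=(U-R_k)^{-1}$. Stop at the first $k$ with $h_k=1$. At that stage $r_i=0$ on every link adjacent to $B$. The expansion $G_k=U^\dagger+U^\dagger R_kU^\dagger+\cdots$ then shows that $1_xG_k$ does not depend on the disorder in $B$.

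At each step $G_k-G_{k-1}=G_{k-1}(R_k-R_{k-1})G_k$. The middle factor is supported on $B_k$ and has norm at most $h_k$. By Eq.~(\ref{unit}), $\|1_{B_k}G_k\|\le2(\tau h_k)^{-1/2}$. Together with Eq.~(\ref{cond}) this gives
\begin{equation}
\tau^2\langle\|1_x(G_k-G_{k-1})\|_2^2\rangle\le4\tau h_k\langle\|1_xG_{k-1}1_{B_k}\|_2^2\rangle=8h_k\sum_{j\in B_k}{\bf P}(j^*\in x),\label{step}
\end{equation}
where the marks are those of $R_{k-1}$.

By Eq.~(\ref{LE}), $c4^k\le l/b_{k-1}\le C16^k$. A trajectory from $j\in B_k$ to $x$ must first cover the distance $2^{-k}l\ge c2^kb_{k-1}$ inside $B_{k-1}$, where marks have probability $h_{k-1}$. It must also cover the distance $dl/2$ among marks of probability at least $\tau$. Apply Eq.~(\ref{esc}) to each requirement and take the geometric mean:
\[
{\bf P}(j^*\in x)\le Cw(b_{k-1})\,e^{-c2^k-cd}.
\]
Also $h_k|B_k|w(b_{k-1})\le C(l/b_{k-1})^2\le C16^{2k}$. So the square roots of the bounds (\ref{step}), summed over $k$, are at most $Ce^{-cd}$. The same estimate holds for the resampled network, and the two sequences $1_xG_k$ end at the same matrix. This proves Eq.~(\ref{loc}).

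C. Lorentzian window. Equation (\ref{block}) gives $\langle{\cal N}\rangle\le C\nu$. Equations (\ref{dos}) and (\ref{count}) give $\langle N\rangle\ge c\nu$. Since $N\le2{\cal N}$, both means are $\asymp\nu$. Every loop counted in Eq.~(\ref{count}) adds at least $c/E^2$ to the last sum in Eq.~(\ref{X2}). Hence
\begin{equation}
\langle\delta{\cal N}^2(E)\rangle\ge c\,\nu(E).\label{low}
\end{equation}

For any $a\ge0$ one has $\langle a^4\rangle^2\le\langle a^2\rangle\langle a^6\rangle$. The sixth moments of the norms in Eqs.~(\ref{block}) and (\ref{loc}) are bounded, so their fourth moments also decay exponentially. By the Schwarz inequality,
\[
\langle(Y_x-Y_x^B)^2\rangle\le Ce^{-cd(x,B)}.
\]
Equation (\ref{ES}) now gives $\langle\delta{\cal N}^2\rangle\le C\nu$, and Eq.~(\ref{main2}) is proved.

For the Gaussian limit, let $Y_x^{(t)}$ be the average of $Y_x$ over the disorder in all blocks with $d(x,B)>t$. By Eq.~(\ref{ES}), the remainder $Y_x-Y_x^{(t)}$ has mean square at most $Ce^{-ct}$. Its change when $B$ is resampled has mean square at most $C\min(e^{-ct},e^{-cd(x,B)})$. A second use of Eq.~(\ref{ES}) shows that the sum of the remainders has variance at most $Ce^{-ct}\nu$.

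The variables $Y_x^{(t)}$ have bounded third moments and a finite range of dependence. For large $t$ their sum has variance at least $c\nu$, by Eq.~(\ref{low}). Such a sum obeys the central limit theorem as $\nu\to\infty$ \cite{cs}. Letting $t\to\infty$ afterwards gives the same limit for ${\cal N}$.

D. Sharp window, upper bound. Put $A=(K^\dagger K)^5$. Let $\zeta(y)$ be the number of eigenvalues of $A$ above $y$, minus the same number for $A^B$. Then
\[
\zeta\big(\varphi_E^5(\epsilon)\big)=2[N(\epsilon)-N^B(\epsilon)].
\]
For a matrix $M$ with singular values $s_n$, put $\Phi(M)=\sum_ns_n^{1/5}$. We use the spectral shift bound of Combes, Hislop and Nakamura \cite{chn},
\begin{equation}
\|\zeta\|_{L^5}\le\Phi(A-A^B).\label{ssf}
\end{equation}
It follows by adding the rank-one terms of $A-A^B$ one at a time. Each produces a shift function of modulus at most $1$ and of $L^1$ norm $s_n$.

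The function $\Phi$ is subadditive by Rotfel'd's inequality. H\"older's inequality for singular values gives $\Phi(M_1\cdots M_{10})\le\prod_t\|M_t\|_2^{1/5}$ \cite{bha}. The difference $A-A^B$ is a telescoping sum of ten products $M_1\cdots M_{10}$. In each product one factor is $K-K^B$ or its adjoint, and the others are $K$, $K^B$ or their adjoints. Insert $1=\sum_x1_x$ at both ends and between the factors. The Minkowski and H\"older inequalities for the disorder average give
\[
\langle\Phi(M_1\cdots M_{10})^2\rangle^{1/2}\le\sum_{x_0,\ldots,x_{10}}\ \prod_{t=1}^{10}\langle\|1_{x_{t-1}}M_t1_{x_t}\|_2^4\rangle^{1/20}.
\]
Every factor on the right decays exponentially in $d(x_{t-1},x_t)$. By Eq.~(\ref{loc}), the factor containing $K-K^B$ also decays exponentially in the distance from $B$. The sum is therefore bounded, and $\langle\Phi(A-A^B)^2\rangle\le C$.

For $\epsilon<E$ we have $|(\varphi_E^5)'|\ge c\epsilon/E^2$. Put $u=\epsilon/E$ and use H\"older's inequality once more:
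\[
\int_0^1(N-N^B)^2du\le\Big(\int_0^1|N-N^B|^5u\,du\Big)^{2/5}\Big(\int_0^1u^{-2/3}du\Big)^{3/5}\le C\|\zeta\|_{L^5}^2 .
\]
By Eq.~(\ref{ssf}), the average of the right side is bounded. Summing over $B$ in Eq.~(\ref{ES}) gives
\begin{equation}
\frac1E\int_0^E\langle\delta N^2(\epsilon)\rangle\,d\epsilon\le C\nu(E).\label{up}
\end{equation}

E. Sharp window, lower bound. Apply Eqs.~(\ref{schwarz}) and (\ref{low}) to a narrower Lorentzian, of width $\eta<E$. Its weight satisfies $|\varphi_\eta'|\le C\min(1/\eta,\eta^2/\epsilon^3)$. Put $\beta=2\delta/(1+\delta)$. By Eqs.~(\ref{up}) and (\ref{LE}), an interval $(E'/2,E')$ with $E\le E'\le1$ contributes to Eq.~(\ref{schwarz}) at most
\[
C(\eta/E')^2\nu(E')\le C(\eta/E')^\beta\nu(\eta).
\]
The interval $(1,\pi)$ contributes at most $C\eta^2L^2\le C\eta^\beta\nu(\eta)$. Summing over dyadic $E'$, we find
\[
c\,\nu(\eta)\le\frac C\eta\int_0^E\langle\delta N^2(\epsilon)\rangle\,d\epsilon+C(\eta/E)^\beta\nu(\eta).
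\]
Choose $\eta/E$ to be a small constant, so that the last term is at most half the left side. Then $\nu(\eta)\asymp\nu(E)$. Finally choose $C_0$ so large that Eq.~(\ref{low}) is available at the width $\eta$. This gives the lower bound in Eq.~(\ref{main1}).

It remains to check the statement about $p=1/2$. Suppose that $L<C_0L_E$. Either $L$ is bounded by a constant, or there is $E'\in(E,1]$ with $C_0L_{E'}\le L\le CL_{E'}$. In the second case $\langle N(E)\rangle\le\langle N(E')\rangle\le C$. In both cases $\langle N(E)\rangle$ is bounded, and the proof is complete.

\medskip
To sum up, the linear growth of the number variance, obtained in Ref.~\cite{am} from perturbative and scaling estimates, holds at the spin quantum Hall transition in the form of Eqs.~(\ref{main1}) and (\ref{main2}). These bounds are uniform in the sample size. They cover the universal limit $L\to\infty$ at fixed large $\langle N\rangle$ as well as the limit at fixed $E$, and they exclude every law $\langle\delta N^2\rangle\propto\langle N\rangle^\gamma$ with $\gamma\ne1$. In any dimension, Eq.~(\ref{kappa}) shows that a density of states exponent $0<\alpha<1$ forces a nonzero compressibility.

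The limits of these results should be kept in mind. They concern class C and windows that begin at the critical energy $\epsilon=0$; the Wigner--Dyson classes considered in Ref.~\cite{am} are not covered. For a sharp window we have not removed the average over the width. We have not shown that the ratio of the variance to the mean converges, nor that it is smaller than the Poisson value.

\end{document}
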